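# F-Term Gauge Mediation to All Orders in $F$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distler and Robbins showed that F-term supersymmetry breaking by a single spurion gives positive sfermion masses squared, tied to the gaugino masses by the shift in the $\beta$-function. Dumitrescu, Komargodski, Seiberg and Shih extended this, as an inequality, to weakly coupled messengers with general mass matrices. Both results hold at leading order in $F/M^2$. For weakly coupled messengers we remove that restriction. For $N$ messenger pairs with arbitrary complex matrices $M$ and $F$ and no tachyons, we prove that the gaugino and sfermion scales obey $|\Lambda_G|^2\le\kappa N\Lambda_S^2$ to all orders in $F$. The constant $\kappa\approx2.7366$ is optimal for every $N$. We also prove that the exact two-loop sfermion mass always lies within a factor of two of its leading-order value.

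## 1 Introduction

In general gauge mediation [1], the hidden sector determines the soft masses through the two-point functions of the gauge current superfields. Two familiar properties of explicit models are lost at this level of generality:

- The sfermion masses squared are positive.
- The sfermions cannot be much lighter than the gauginos unless the number of messengers is large.

Distler and Robbins [2] recovered both by assuming that supersymmetry is broken by a spurion $m+\theta^2F$ with $|F/m^2|\ll1$ (see also [3, 4]). At leading order their result can be written

$$
m_{\tilde f}^2=2\sum_{r=1}^3c_2(f;r)\,\frac{|m_\lambda^{(r)}|^2}{\Delta b^{(r)}},\tag{1.1}
$$

where $\Delta b^{(r)}$ is the shift in the $\beta$-function coefficient. They allowed one spurion for each gauge factor, and found that the symmetries of the effective action impose no relation at higher orders in $F$. Going further therefore requires some dynamical input.

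The standard input is that the messengers are weakly coupled. Any number of spurions then enter through two matrices, $M$ and $F$. Using the leading-order masses of [5], Dumitrescu *et al* [6] proved that (1.1) survives in this setting with "$=$" replaced by "$\ge$". This explained why the models of [7] do not cover the parameter space of general gauge mediation. They raised the question of what happens to the inequality at higher orders in $F$.

The answer is known when $M$ and $F$ can be diagonalized together, since the single-messenger formulae of [8, 9] then apply. The ratio $|m_\lambda|^2/m_{\tilde f}^2$ can grow by a factor of about $2.74$ [10, 11]. For matrices that do not commute, Marqués [11] computed the soft masses exactly, but bounded them only when messenger mixing is neglected, and left the effect of mixing open. His sfermion formula contains terms of both signs. As far as we know, even its positivity has not been established.

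We settle these questions. For any size of $F$ compatible with stability, any mixing, and any hierarchy of messenger masses,

$$
m_{\tilde f}^2\ \ge\ \frac2\kappa\sum_{r=1}^3c_2(f;r)\,\frac{|m_\lambda^{(r)}|^2}{\Delta b^{(r)}},\qquad
\kappa=\frac{4\ln^22}{2\ln2+2\ln^22-\pi^2/6}\approx2.7366,\tag{1.2}
$$

and $\kappa$ cannot be lowered. As in [2, 6], we work at lowest order in the Standard Model gauge couplings.

Our approach is to recognize the terms of the two-loop formula as quasi-entropies, in the sense of Petz [12], of the messenger mass matrices. We borrow their integral representation [13] and its variational form [14, 15] from quantum information theory. The new ingredient is a trial matrix which reduces the problem to an inequality between functions of real variables without losing the sharp constant.

In §2 we set up the problem and recall the exact soft masses. In §3 we put them in variational form and state our results, which are proved in §4. We pass to the full Standard Model gauge group in §5, and discuss the limits of the results in §6. Some elementary estimates are collected in an appendix.

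## 2 Computations

### 2.1 Setup

Until §5 we consider one gauge factor and $N$ canonically normalized messenger pairs, each contributing $1$ to $\Delta b$. The superpotential is

$$
W=\tilde\Phi^T(M+\theta^2F)\,\Phi ,\tag{2.1}
$$

where $M$ and $F$ are complex $N\times N$ matrices. Our only assumption on them is *stability*: the scalar mass-squared matrix is positive definite.

In terms of the correlators of [1], we define

$$
\Lambda_G=16\pi^2\,m\tilde B_{1/2}(0),\qquad
\Lambda_S^2=-128\pi^4\int\frac{d^4p}{(2\pi)^4}\,\frac{3\tilde C_1-4\tilde C_{1/2}+\tilde C_0}{p^2},
$$

so that

$$
m_\lambda=\frac{g^2}{16\pi^2}\Lambda_G,\qquad m_{\tilde f}^2=2c_2(f)\left(\frac{g^2}{16\pi^2}\right)^2\Lambda_S^2 .\tag{2.2}
$$

A one-point function for the hypercharge current would add a separate term to $m_{\tilde f}^2$. As in [2], we take it to vanish. The bounds on $\Lambda_G$ and $\Lambda_S^2$ do not depend on this.

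It is enough to treat Hermitian $M$ and $F$. To see this, first make $\Lambda_G$ real by an R-symmetry rotation $F\to e^{i\alpha}F$, which leaves $\Lambda_S^2$ unchanged. The model $(M^\dagger,F^\dagger)$ is obtained from $(M,F)$ by CP and the exchange $\Phi\leftrightarrow\tilde\Phi$, so it has the same $\Lambda_S^2$ and the complex conjugate $\Lambda_G$. The sum of the two models has the Hermitian matrices

$$
\begin{pmatrix}0&M^\dagger\\M&0\end{pmatrix},\qquad\begin{pmatrix}0&F^\dagger\\F&0\end{pmatrix}.\tag{2.3}
$$

Passing to this sum doubles $N$, $\Lambda_G$ and $\Lambda_S^2$, as well as the quantity $\Lambda_0^2$ defined below. All of our inequalities are invariant under this doubling. Note that we must then allow $M$ to have eigenvalues of both signs.

### 2.2 The exact soft masses

For Hermitian $M$ and $F$, the scalars split into two sets with mass-squared matrices

$$
S_\pm=M^2\pm F>0,\qquad S_++S_-=2M^2 .\tag{2.4}
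$$

Let $|n\rangle$ be an orthonormal eigenbasis of $M$, with eigenvalues $m_n$. For each $n$ and any function $G(y)$, put

$$
\langle G\rangle_\pm=\langle n|\,G(S_\pm/m_n^2)\,|n\rangle .
$$

These are averages over two probability distributions on $y>0$. We suppress their dependence on $n$, and write $u=1-y$ throughout. By (2.4),

$$
\langle y\rangle_\pm=1\pm x,\qquad x=F_{nn}/m_n^2\in(-1,1).\tag{2.5}
$$

The soft masses were computed to all orders in $F$ in equations (5) and (12) of [11], and confirmed in appendix B of [6]. In our notation they are

$$
\Lambda_G=\sum_nm_n\gamma_n,\qquad\gamma_n=\langle\varphi\rangle_+-\langle\varphi\rangle_-,\qquad\varphi(y)=\frac{y\ln y}{y-1},\tag{2.6}
$$

$$
\Lambda_S^2=\sum_nm_n^2\sum_\pm\Big\langle y\ln y-2y\,\mathrm{Li}_2(1-1/y)\Big\rangle_\pm+T,\tag{2.7}
$$

$$
T=\frac12\sum_{\sigma,\tau}|\langle\sigma|\tau\rangle|^2\Big[\sigma\,\mathrm{Li}_2(1-\tau/\sigma)+\tau\,\mathrm{Li}_2(1-\sigma/\tau)\Big].\tag{2.8}
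$$

Here $|\sigma\rangle$ and $|\tau\rangle$ run over eigenbases of $S_+$ and $S_-$, with eigenvalues $\sigma$ and $\tau$. The sign of $m_n$ enters only through the fermion mass insertion in (2.6). These formulae are the only loop computations we use.

### 2.3 Comparison with known limits

At leading order in $F$, $\Lambda_S^2$ reduces to [5, 6]

$$
\Lambda_0^2=\sum_{i,j}|F_{ij}|^2\,\frac{\ln(m_i^2/m_j^2)}{m_i^2-m_j^2},\tag{2.9}
$$

in a basis where $M$ is real and diagonal. The fraction means $1/m_i^2$ when $m_i^2=m_j^2$.

In minimal gauge mediation, $M=m\mathbb 1$ and $F=xm^2\mathbb 1$. As $x\to1$, (2.6)–(2.8) give the values found in [8, 9],

$$
\Lambda_G\to(2\ln2)\,Nm,\qquad\Lambda_S^2\to L\,Nm^2,\qquad L=2\ln2+2\ln^22-\frac{\pi^2}6\approx0.70227 .\tag{2.10}
$$

The constant in (1.2) is $\kappa=(2\ln2)^2/L$.

## 3 General Results

### 3.1 Connection between the soft masses and a variational problem

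Define

$$
\xi(y)=\int_0^1\frac{t\,dt}{(1-t)y+t},\qquad
\psi(y)=\int_0^1\frac{t(1-t)\,dt}{(1-t)y+t},
$$

$$
\ell_0(y)=\int_0^1\frac{t(1+2\ln t)\,dt}{(1-t)y+t}=(y-1)\int_0^1\frac{-t^2\ln t\;dt}{((1-t)y+t)^2}.\tag{3.1}
$$

The second form of $\ell_0$ follows by integrating by parts, and shows that $\ell_0$ has the sign of $y-1$. The functions $\xi$ and $\psi$ are positive, decreasing and convex, and

$$
\xi=\tfrac12+u\psi,\qquad\varphi=1-u\xi=\int_0^1\frac{y\,dt}{(1-t)y+t}.\tag{3.2}
$$

In particular $\varphi$ is positive, increasing and concave.

Expanding in powers of $1-1/y$ and continuing analytically, one finds

$$
y\ln y+u=u^2\xi(y),\qquad y\,\mathrm{Li}_2(1-1/y)+u=-u^2\int_0^1\frac{t\ln t\;dt}{(1-t)y+t}.\tag{3.3}
$$

Insert these in (2.7) and (2.8). The terms linear in $u$ cancel, in (2.7) because of (2.5). This leaves

$$
\Lambda_S^2=\sum_nm_n^2\sum_\pm\langle u^2\ell_0\rangle_\pm+T,\qquad T=\frac12\int_0^1h(s)\,\chi_s\,ds,\tag{3.4}
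$$

where

$$
h(s)=-s\ln s-(1-s)\ln(1-s),\qquad\chi_s=\sum_{\sigma,\tau}|\langle\sigma|\tau\rangle|^2\frac{(\sigma-\tau)^2}{(1-s)\sigma+s\tau}.
$$

Note that $2h(s)\,ds$ is a probability measure on $[0,1]$, symmetric about $s=\frac12$.

The first term of (3.4) can be negative. The second is positive, but involves a different set of mixing angles. To compare them, we use the fact that every matrix $Z$ satisfies [14, 15]

$$
\chi_s\ \ge\ 2\,\mathrm{Re\,Tr}\,Z^\dagger(S_+-S_-)-(1-s)\|S_+^{1/2}Z\|^2-s\|S_-^{1/2}Z^\dagger\|^2,\tag{3.5}
$$

where $\|X\|^2=\mathrm{Tr}\,X^\dagger X$. This follows by completing the square in each matrix element $\langle\sigma|Z|\tau\rangle$.

### 3.2 F-term breaking of arbitrary strength

We will show that every stable model (2.1) satisfies

$$
\boxed{\ |\Lambda_G|^2\le\kappa\,N\,\Lambda_S^2\ }\tag{3.6}
$$

and

$$
\boxed{\ \tfrac14\,\Lambda_0^2\ \le\ \Lambda_S^2\ \le\ \sqrt2\,\pi\ln2\;\Lambda_0^2\ }\tag{3.7}
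$$

Since $\sqrt2\,\pi\ln2<4$, (3.7) says that the leading-order formula gives the sfermion mass to within a factor of two. In particular $\Lambda_S^2>0$ whenever $F\ne0$.

By (2.10), the constant in (3.6) is optimal for every $N$. For $N\ge2$ more is true. Take $M=m\mathbb 1$ and $F=m^2\,\mathrm{diag}(x_1,\dots,x_N)$, with the $x_i$ in the connected set $(-1,1)^N\setminus\{0\}$. The ratio $|\Lambda_G|^2/\Lambda_S^2$ vanishes at $(x,-x,0,\dots,0)$ and tends to $\kappa N$ at $(1,\dots,1)$, so it takes every value in between. The overall scale and the phase of $\Lambda_G$ are free. Hence (3.6) describes exactly the closure of the set of pairs $(\Lambda_G,\Lambda_S^2)$ that $N\ge2$ messenger pairs can produce through F-terms.

## 4 All-Order Calculations

### 4.1 The trial matrix

Fix $s\in(0,1)$, and set

$$
s_+=s,\qquad s_-=1-s,\qquad a=\frac43,\qquad c_\pm=\frac{2as_\pm}{a-s_\pm}.
$$

For each $n$, choose two real functions $z_\pm(y)$ and two real numbers $d_\pm$. Define matrices column by column,

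$$
Z_\pm|n\rangle=z_\pm(S_\pm/m_n^2)\,|n\rangle,\qquad D_\pm|n\rangle=d_\pm|n\rangle ,
$$

and take $Z=Z_-^\dagger-Z_+$ in (3.5).

Since $S_+-S_-=2(S_+-M^2)=2(M^2-S_-)$, the linear term of (3.5) is $4\sum_nm_n^2\sum_\pm\langle uz_\pm\rangle_\pm$.

For the first quadratic term, write $Z=(Z_--D_-)^\dagger-(Z_+-D_-)$. We apply $\|X+Y\|^2\le\|X\|^2/w+\|Y\|^2/(1-w)$ with $w=s_-/a$, and then $S_+\le2M^2$:

$$
\begin{aligned}
s_-\|S_+^{1/2}Z\|^2&\le a\,\|S_+^{1/2}(Z_+-D_-)\|^2+\tfrac12c_-\|S_+^{1/2}(Z_--D_-)^\dagger\|^2\\
&\le\sum_nm_n^2\Big[a\,\langle y(z_+-d_-)^2\rangle_++c_-\langle(z_--d_-)^2\rangle_-\Big].
\end{aligned}
$$

The second quadratic term is bounded in the same way, with $+$ and $-$ exchanged. Therefore

$$
\chi_s\ \ge\ \sum_nm_n^2\sum_\pm\Big\langle4uz_\pm-ay\,(z_\pm-d_\mp)^2-c_\pm(z_\pm-d_\pm)^2\Big\rangle_\pm .\tag{4.1}
$$

The overlaps $\langle\sigma|\tau\rangle$ have disappeared, and the choices for different $n$ are independent.

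The result of integrating over $s$ will be expressed through

$$
k_s(y)=\frac{2s}{(a-s)y+2s},\qquad k(y)=2\int_0^1h(s)\,k_s(y)\,ds,\qquad\ell(y)=\ell_0(y)+\frac{3\,(1-k(y))}{4y}.\tag{4.2}
$$

Note that $c_\pm/(ay+c_\pm)=k_{s_\pm}$ and $1/(ay+c_\pm)=(1-k_{s_\pm})/(ay)$. We prove the following properties in the appendix.

**(i)** The function $k$ is decreasing and convex, with $k(0)=1$, $\frac12<k(1)\le\frac6{11}$ and $k(2)=\frac38$.

**(ii)** For $0\le y\le1$, we have $k\ge\xi$ and $\ell(y)\ge\ell(0)+0.07\,y$. Here $\ell(0)=\frac{\pi^2}6-\frac{11}8\approx0.26993$.

**(iii)** For all $y>0$, we have $\ell\ge\xi/4$.

### 4.2 The ratio of gaugino to sfermion masses

We prove that

$$
\sum_nm_n^2\gamma_n^2\le\kappa\,\Lambda_S^2 .\tag{4.3}
$$

Then (3.6) follows from (2.6) and the Cauchy–Schwarz inequality.

Fix $n$. The bound (4.1) is symmetric under $+\leftrightarrow-$ together with $s\leftrightarrow1-s$, so it suffices to describe our choices when $\gamma_n\ge0$. By concavity, $\gamma_n\le\varphi(1+x)\le2\ln2$. Hence

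$$
\vartheta=\frac{\gamma_n}{2\ln2}\in[0,1].
$$

Writing $[v]_+=\max(v,0)$, we choose

$$
d_+=0,\qquad d_-=\frac\vartheta a,\qquad z_+=\frac{2[u]_+}{ay+c_+},\qquad z_-=\frac{2u+c_-d_-}{ay+c_-}.
$$

In the $+$ term of (4.1) we drop the cross term $2ayz_+d_-\ge0$. The two expressions to be averaged become

$$
+:\quad\frac{4[u]_+^2(1-k_{s_+})}{ay}-\frac{\vartheta^2y}a,\qquad\qquad
-:\quad\frac{4u^2(1-k_{s_-})}{ay}+\frac{4\vartheta uk_{s_-}}a-\frac{\vartheta^2yk_{s_-}}a .
$$

Now integrate against $h/2$, use $\langle y\rangle_+=2-\langle y\rangle_-$, and add the first term of (3.4). We obtain $\Lambda_S^2\ge\sum_nm_n^2L_n$, where

$$
L_n=\big\langle u^2\ell\,\mathbf 1_{y<1}+u^2\ell_0\,\mathbf 1_{y>1}\big\rangle_+
+\Big\langle u^2\ell+\tfrac34\vartheta uk+\tfrac3{16}\vartheta^2y(1-k)\Big\rangle_--\tfrac38\vartheta^2 .\tag{4.4}
$$

We need four constants. Using $\psi(2)=\frac32-2\ln2$, they are

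$$
\begin{aligned}
\epsilon&=\ell_0(2)=1+2\ln2+2\ln^22-\tfrac{\pi^2}3\approx0.05733, &\qquad \eta&=\frac L{2\ln2}\approx0.50658,\\
\omega&=2\epsilon+2\eta\,\psi(2)\approx0.22987, & \delta&=\ell(0)-\omega\approx0.04007 .
\end{aligned}
$$

They satisfy the exact relations

$$
L=\ell(0)+\tfrac38+\epsilon,\qquad3\eta-\tfrac34-3\omega=2\delta .\tag{4.5}
$$

Our goal is the inequality

$$
L_n-2\eta\vartheta\gamma_n+L\vartheta^2\ge0 .\tag{4.6}
$$

With our value of $\vartheta$ this reads $L_n\ge\gamma_n^2/\kappa$, which gives (4.3).

We first eliminate the $+$ average. By (ii), the term $u^2\ell\,\mathbf 1_{y<1}$ is nonnegative. By (3.1), $u^2\ell_0\,\mathbf 1_{y>1}$ is a positive combination of the functions $v^3/(1+(1-t)v)^2$, with $v=[y-1]_+$. Each is convex in $y$, its second derivative being $6v/(1+(1-t)v)^4$. For $v\le1$, each is at least $v^3$ times its value at $v=1$. Jensen's inequality therefore bounds the first average in (4.4) below by

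$$
\epsilon[x]_+^3\ \ge\ \epsilon[x]_+^4\ \ge\ 2\epsilon\vartheta[x]_+^2-\epsilon\vartheta^2 .
$$

Similarly, (3.2) gives $\langle\varphi\rangle_+\le\varphi(1+x)\le1+\frac x2-\psi(2)[x]_+^2$. Since $x=\langle u\rangle_-$, it follows that

$$
\gamma_n\le\big\langle u(\xi+\tfrac12)\big\rangle_--\psi(2)[x]_+^2 .
$$

By these two bounds and (4.5), the left side of (4.6) is at least $\langle\mathcal K\rangle_-+\omega\vartheta[x]_+^2$, where

$$
\mathcal K=u^2\ell-\vartheta u\Big(2\eta\xi+\eta-\tfrac34k\Big)+\vartheta^2\Big(\ell(0)+\tfrac3{16}\,y(1-k)\Big).
$$

We claim that, for all $y>0$,

$$
\mathcal K\ \ge\ \omega\Big((1-\vartheta)[u]_+^2-2\vartheta u+\vartheta^2\Big).\tag{4.7}
$$

The right side is convex in $u$, because $\vartheta\le1$. So (4.7) and Jensen's inequality give

$$
\langle\mathcal K\rangle_-+\omega\vartheta[x]_+^2\ \ge\ \omega\big([x]_+^2-2\vartheta x+\vartheta^2\big)\ \ge\ 0,
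$$

which proves (4.6). It remains to show that the difference $R$ between the two sides of (4.7) is nonnegative.

*The range $y\le1$.* Here $u\ge0$ and $R=Pu^2-2Cu\vartheta+Q\vartheta^2$, with

$$
P=\ell-\omega,\qquad Q=\delta+\tfrac3{16}\,y(1-k),\qquad2C=2\eta\xi+\eta-\tfrac34k-2\omega-\omega u .
$$

By (ii), $P\ge\delta(1+y)$. By (i), $1-k\ge5y/11$, so $Q\ge\delta+\frac{15}{176}y^2\ge\delta(1+2y^2)$.

Since $\psi$ is convex with $\psi(0)=\frac12$ and $\psi(1)=\frac16$, (3.2) gives $\xi\le1-\frac56y+\frac13y^2$. Together with $k\ge\xi$ and (4.5), this yields

$$
2C\ \le\ 2\delta+\Big(\omega-\tfrac56\big(2\eta-\tfrac34\big)\Big)y+\tfrac13\big(2\eta-\tfrac34\big)y^2\ \le\ 2\delta\Big(1+\tfrac17y+\tfrac{11}{10}y^2\Big).
$$

In the last step, the coefficients of $y$ and $y^2$ are below $0.0106$ and $0.0878$, while $2\delta>0.0801$. Finally,

$$
\Big(1+\tfrac17y+\tfrac{11}{10}y^2\Big)^2\le1+0.29\,y+2.23\,y^2+0.32\,y^3+1.21\,y^4\le(1+y)(1+2y^2)
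$$

on $[0,1]$. Thus $C\le\sqrt{PQ}$, and $R\ge0$.

*The range $y\ge1$.* Here $u\le0$ and $\ell_0\ge0$, so

$$
\begin{aligned}
R&\ \ge\ \tfrac34(1-k)\Big(\frac{u^2}y+\frac{\vartheta^2y}4\Big)+\vartheta|u|\Big(2\eta\xi+\eta-\tfrac34k-2\omega\Big)\\
&\ \ge\ \vartheta|u|\Big(\tfrac34(1-2k)+2\eta\xi+(\eta-2\omega)\Big).
\end{aligned}
$$

We have $\eta>2\omega$. For $y\ge2$, all three terms in the last bracket are positive, by (i). For $1\le y\le2$, the first is at least $-\frac3{44}$, while $2\eta\xi\ge\xi(2)=2\ln2-1>0.38$. So again $R\ge0$. This completes the proof of (3.6).

### 4.3 Comparison with leading order

To prove (3.7), we compare both $\Lambda_S^2$ and $\Lambda_0^2$ with

$$
\mathcal S=\mathrm{Tr}\big(S_+\ln S_++S_-\ln S_--2M^2\ln M^2\big)=\sum_nm_n^2\sum_\pm\langle u^2\xi\rangle_\pm .
$$

The second form follows from (2.4) and (3.3).

For the lower bound, set $d_\pm=0$ and $z_\pm=2u/(ay+c_\pm)$ in (4.1). Using (iii), we find

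$$
\Lambda_S^2\ \ge\ \sum_nm_n^2\sum_\pm\langle u^2\ell\rangle_\pm\ \ge\ \tfrac14\,\mathcal S .\tag{4.8}
$$

For the upper bound, note that $-\ln s\le(1-s)/\sqrt s$ implies $h(s)\le\sqrt{2s(1-s)}$. We also have

$$
\int_0^1\frac{\sqrt{s(1-s)}\;ds}{(1-s)\sigma+s\tau}=\frac\pi{2(\sqrt\sigma+\sqrt\tau)^2}.
$$

Hence

$$
T\le\frac\pi{2\sqrt2}\big\|S_+^{1/2}-S_-^{1/2}\big\|^2\le\frac\pi{\sqrt2}\sum_\pm\big\|S_\pm^{1/2}-|M|\big\|^2=\frac\pi{\sqrt2}\sum_nm_n^2\sum_\pm\big\langle(\sqrt y-1)^2\big\rangle_\pm .
$$

For $y\le1$ we have $\ell_0\le0$, and $\ln\sqrt y\ge1-1/\sqrt y$ gives $(\sqrt y-1)^2\le u^2\xi$. For $y\ge1$ we have $\ell_0\le\xi$, and $\ln\sqrt y\ge2(\sqrt y-1)/(\sqrt y+1)$ gives $(\sqrt y-1)^2\le\frac12u^2\xi$. Since $1+\frac\pi{2\sqrt2}<\frac\pi{\sqrt2}$, (3.4) implies

$$
\Lambda_S^2\le\frac\pi{\sqrt2}\,\mathcal S .\tag{4.9}
$$

The last step is a version of a known comparison between relative entropy and its Hessian [16]. Let $H(v)=\mathrm{Tr}\,(M^2+vF)\ln(M^2+vF)$. Introduce the linear maps

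$$
\mathcal A_tX=(1-t)M^2X+tXM^2,\qquad\mathcal B_tX=(1-t)FX+tXF .
$$

They are self-adjoint for the trace inner product, and (2.4) gives $-\mathcal A_t<\mathcal B_t<\mathcal A_t$. Second-order perturbation theory gives

$$
H''(v)=\int_0^1dt\;\mathrm{Tr}\,F\,(\mathcal A_t+v\mathcal B_t)^{-1}F,\qquad H''(0)=\Lambda_0^2 .
$$

The eigenvalues of $\mathcal A_t^{-1/2}\mathcal B_t\mathcal A_t^{-1/2}$ lie in $(-1,1)$, so

$$
2\Lambda_0^2\le H''(v)+H''(-v)\le\frac{2\Lambda_0^2}{1-v^2}.
$$

By Taylor's formula, $\mathcal S=\int_0^1(1-v)\big[H''(v)+H''(-v)\big]dv$. Therefore

$$
\Lambda_0^2\le\mathcal S\le2\ln2\;\Lambda_0^2 .\tag{4.10}
$$

Together, (4.8), (4.9) and (4.10) give (3.7).

We do not claim that the constants in (3.7) are optimal. In contrast to (3.6), the best lower constant cannot be read off from minimal gauge mediation. Take $M^2=\mathrm{diag}(\frac34,\frac14)$, $F_{11}=F_{22}=0$, and let $F_{12}=F_{21}$ approach the stability limit $\sqrt3/4$. Then

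$$
\frac{\Lambda_S^2}{\Lambda_0^2}\to\frac{2h(\frac14)-3\,\mathrm{Li}_2(\frac14)-\mathrm{Li}_2(\frac34)+\frac{\pi^2}8}{\frac34\ln3}\approx0.7002 .
$$

This is below the bound $L\approx0.7023$ that is obtained when mixing is neglected [11].

## 5 Multiple Representations

Now take $N_R$ messenger pairs in each irreducible representation $R$ of $SU(3)\times SU(2)\times U(1)$, with unrelated matrices $M_R$ and $F_R$. Let $n_R^{(r)}\ge0$ be the contribution of one pair to $\Delta b^{(r)}$. Different representations contribute additively:

$$
\Lambda_G^{(r)}=\sum_Rn_R^{(r)}\Lambda_{G,R},\qquad\big(\Lambda_S^{(r)}\big)^2=\sum_Rn_R^{(r)}\Lambda_{S,R}^2,\qquad\Delta b^{(r)}=\sum_Rn_R^{(r)}N_R .
$$

Messengers in self-conjugate representations are included with $n_R^{(r)}$ halved, since two copies of such a sector take the form (2.1).

Applying (3.6) to each $R$, and then the Cauchy–Schwarz inequality, we get

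$$
\big|\Lambda_G^{(r)}\big|^2\le\kappa\,\Delta b^{(r)}\big(\Lambda_S^{(r)}\big)^2 .\tag{5.1}
$$

With (2.2) this is (1.2), where factors with $\Delta b^{(r)}=0$ are omitted. Equality is approached when every block tends to the limit (2.10) with a common $m$. The bounds (3.7) are additive, so they hold for each sfermion separately.

For example, keeping only the $SU(3)$ term of (1.2), the gluino and squark masses satisfy

$$
\frac{|m_{\tilde g}|}{m_{\tilde q}}\le\sqrt{\frac{3\kappa}8\,\Delta b^{(3)}}<1.02\,\sqrt{\Delta b^{(3)}} .
$$

Like (1.1), this is a fixed-order statement. It does not include renormalization group running between or below the messenger thresholds.

## 6 D-Terms and Interacting Messengers

The assumption of F-term breaking entered through the identity $S_++S_-=2M^2$, and it cannot be dropped. A D-term spurion adds diagonal soft masses, which violate this identity. The sfermion mass squared can then be negative [17, 18]. Even with vanishing supertrace, two messenger pairs suffice to give $\Lambda_S^2/|\Lambda_G|^2$ any real value [10].

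Such diagonal masses were introduced in [10] in order to cover the whole parameter space of general gauge mediation. Our result shows that, for fixed messenger content, large F-terms and mixing cannot do the same job.

Our proof also uses the weak coupling of the messengers, through (2.6)–(2.8). It says nothing about strongly coupled messenger sectors, which the leading-order relation (1.1) does cover when there is a single spurion. Whether unitarity leads to an all-order bound for those sectors remains open.

## A Explicit Estimates for $k$ and $\ell$

**Proof of (i).** Each $k_s$ is decreasing and convex in $y$, with $k_s(0)=1$ and $k_s(2)=3s/4$. The measure $2h\,ds$ has mean $\frac12$ and variance $\frac1{18}$. This gives $k(2)=\frac38$.

Next, $k_s(1)=2-8/(4+3s)$. Put $v=s-\frac12$. The part of $1/(4+3s)$ which is even in $v$ is

$$
\frac2{11}\left(1+\frac{9v^2}{121/4-9v^2}\right).
$$

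Its average lies between $\frac2{11}$ and $\frac2{11}(1+\frac1{56})$. Hence $0.519<k(1)\le\frac6{11}$.

**Proof of (ii).** Suppose that

$$
G(y)=\int_0^1\frac{t\,\rho(t)\,dt}{(1-t)y+t},\qquad U(t)=-\int_0^t\rho ,
$$

with $\rho$ integrable. Integrating by parts,

$$
G(y)-G(0)=y\int_0^1\frac{U(t)\,dt}{((1-t)y+t)^2}.
$$

Assume that $U\ge0$ on $(0,t_*)$ and $U\le0$ on $(t_*,1)$ for some $t_*$, and that $\int_0^1U=G(1)-G(0)\ge0$. For $y\le1$, the weight $((1-t)y+t)^{-2}$ is decreasing in $t$ and at least $1$. Replacing it by its value at $t_*$ can only lower the integral. Therefore

$$
G(y)\ge G(0)+y\,\big(G(1)-G(0)\big),\qquad0\le y\le1 .\tag{A.1}
$$

To apply this, substitute $t=2s/(a+s)$, that is, $s=at/(2-t)$. This maps $0<s<1$ onto $0<t<\frac67$, and turns $k_s(y)$ into $t/((1-t)y+t)$.

For $G=k-\xi$, we find

$$
\rho=\tfrac34\,h(s)(a+s)^2\,\mathbf 1_{t<6/7}-1 .
$$

The function $h(s)(a+s)^2$ is log-concave and vanishes at $s=0,1$, and $\int_0^1\rho=0$. So $\rho$ has the sign pattern $-,+,-$, and $U$ is first positive and then negative. Also $G(0)=0$ and $G(1)=k(1)-\frac12>0$. By (A.1), $k\ge\xi$ on $[0,1]$.

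For $G=\ell$, write $3(1-k)/(4y)=\int_0^1(h/s)(1-s/a)\,k_s\,ds$. Since $\int_0^1h/s\;ds=\pi^2/6$ and $\ell_0(0)=-1$, this gives $\ell(0)=\frac{\pi^2}6-\frac{11}8$. The density is

$$
\rho=1+2\ln t+\mu(t)\,\frac{h(s)}s\,\mathbf 1_{t<6/7},\qquad\mu(t)=\frac{16(1-t)}{3(2-t)^3}.
$$

We check that it changes sign only once, using $(h/s)'=\ln(1-s)/s^2$ and $ds/dt=2s/(t(2-t))$.

- For $t\le\frac12$, $\mu$ is increasing and below $0.8$. Also $s\le\frac49$, so $-\ln(1-s)/s<1.33$. Hence
$$
\rho'\ \ge\ \frac2t\left(1+\frac{\mu}{2-t}\,\frac{\ln(1-s)}s\right)>0 .
$$
- For $\frac12\le t\le0.61$, we have $\mu>0.77$ and $s<0.6$, so that $h/s>1$. Since $1+2\ln t>-0.39$, we get $\rho>0$.
- For $t\ge0.61$, we have $1+2\ln t>0$, so again $\rho>0$.

Thus $U$ rises from zero and then falls, as required. By (i), $\ell(1)=\frac34(1-k(1))\ge\frac{15}{44}>\ell(0)+0.07$. The claim now follows from (A.1).

**Proof of (iii).** For $y\le1$, (ii) gives $\ell>\frac14\ge\xi/4$. For $y\ge1$, write

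$$
y\big(\ell_0-\tfrac14\xi\big)=\int_0^1t\big(\tfrac34+2\ln t\big)\cdot\frac{y}{(1-t)y+t}\,dt .
$$

The first factor integrates to $-\frac18$, and changes sign from negative to positive at $t_*=e^{-3/8}$. The second factor is increasing in $t$, and its value at $t_*$ is at most $\min(y,3.2)$. Hence

$$
y\big(\ell-\tfrac14\xi\big)\ \ge\ \tfrac34(1-k)-\tfrac18\min(y,3.2).
$$

By (i), the right side is at least $\frac{15}{44}-\frac14$ for $1\le y\le2$, and at least $\frac{15}{32}-\frac25$ for $y\ge2$. Both are positive.
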